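\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\CT}{\operatorname{CT}}

\title[Integrality of equivariant disc potentials]{Integrality of $T$-equivariant disc potentials\\ for toric Calabi-Yau manifolds}
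\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Kim, Lau and Zheng expressed the equivariant disc potential of an immersed SYZ fiber in a toric Calabi-Yau manifold through a root of the mirror equation. We show that this potential obeys a multiple cover formula of Ooguri-Vafa type with integer coefficients. The formula holds in every dimension, for every codimension-two stratum and every framing, and it includes the polygons with corners. It follows from a product formula for slab functions, which also characterizes the mirror map.
\end{abstract}

\maketitle

\section{Introduction}

Toric Calabi-Yau manifolds are a basic testing ground for the enumerative geometry of holomorphic discs. The virtual number of discs in a given class is only rational, because of multiple covers. Ooguri and Vafa \cite{OV} predicted that in dimension three these numbers are governed by integers, with an $r$-fold cover weighted by $1/r^2$. For the branes of Aganagic and Vafa \cite{AV}, the prediction was tested in \cite{AKV} by means of the mirror curve. The disc invariants were then defined by localization \cite{KL}, and Fang and Liu \cite{FL} proved that the mirror curve computes them.

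Integrality has been established for the framed unknot \cite{LZ} and for strip geometries \cite{PS}; see also \cite{BBvG}. The most general result we know of is due to Yu \cite{Yu}. He used the topological vertex to prove it, in all genera, for outer branes in any toric Calabi-Yau threefold.

Hong, Kim, Lau and Zheng \cite{HKLZ} studied a disc count that makes sense in any dimension $n$. They replace the brane by an immersed SYZ fiber $L_0\cong\cS^2\times T^{n-2}$, where $\cS^2$ is a sphere with one node, and take its $\bS^1$-equivariant disc potential $W_{\bS^1}$ in the sense of \cite{KLZ}. Besides discs, this counts polygons with corners on the self-intersection. A variable $uv$ records the number of pairs of corners.

\begin{theorem}[{\cite[Theorem 1.2]{HKLZ}}]\label{thm:HKLZ}
Let $X$ be a toric Calabi-Yau $n$-fold, and let $L_0$ be an immersed SYZ fiber meeting a codimension-two toric stratum. Fix an adjacent chamber and a framing, and let $uv=f(z_1,\ldots,z_{n-1})$ be the SYZ mirror. Then
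\[
W_{\bS^1}=\lambda\log g(uv,z_2,\ldots,z_{n-1}),
\]
where $\lambda$ is the equivariant parameter and $z_1=-g$ is the solution of the mirror equation for which $g$ has leading term $1$.
\end{theorem}

For an inner brane in $K_{\bP^{n-1}}$, for example, $g$ solves
\begin{equation}\label{eq:KP}
uv=1+\delta(q)-g+z_2+\cdots+z_{n-1}-\frac{q}{g\,z_2\cdots z_{n-1}},
\end{equation}
where $1+\delta(q)$ counts the discs of Maslov index two that are bounded by a toric fiber and meet the zero section. Theorem \ref{thm:HKLZ} determines the polygon counts implicitly, as rational numbers. Its authors noticed in their examples that the coefficients of $(uv)^\ell$ become integers after multiplication by $\ell$. We are not aware of a multiple cover formula for these counts when $n\ge4$, or when corners are present.

In this paper we find such a formula and prove it. We record the class $d$ of a disc by a formal monomial $x^d$. It specializes to $\bT^{A}z_2^{k_2}\cdots z_{n-1}^{k_{n-1}}$, where $\bT$ is the Novikov variable, $A$ is the area and $(k_2,\ldots,k_{n-1})$ is the boundary class. For a polygon with $\ell$ pairs of corners, put
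\[
w(d,\ell)=\gcd(\ell,k_2,\ldots,k_{n-1}).
\]
Our main theorem strengthens the conclusion of Theorem \ref{thm:HKLZ} under the same hypotheses.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For every $X$, stratum, chamber and framing as in Theorem \ref{thm:HKLZ}, there are unique \emph{integers} $\Omega(d,\ell)$, indexed by the pairs with $w=w(d,\ell)\ne0$, such that
\begin{equation}\label{eq:main}
W_{\bS^1}=\lambda\sum_{(d,\ell)} w\,\Omega(d,\ell)\,\log\Bigl(1-(-1)^{w+\ell}(uv)^\ell x^d\Bigr).
\end{equation}
Equivalently, the coefficient $C(d,\ell)$ of $\lambda(uv)^\ell x^d$ in $W_{\bS^1}$ satisfies
\begin{equation}\label{eq:cover}
(-1)^{w+\ell+1}\,C(d,\ell)=w\sum_{r\mid(d,\ell)}\frac{\Omega(d/r,\ell/r)}{r^2}.
\end{equation}
\end{theorem}

For $n=3$ and $\ell=0$, the number $w$ is the absolute value of the winding number. In that case \eqref{eq:cover} is the Ooguri-Vafa formula for the superpotential of the mirror curve, for inner as well as outer branes. The observation of \cite{HKLZ} follows in general (Corollary \ref{cor:obs}). The factor $w$ is optimal, since for every $w\ge1$ some class of $K_{\bP^2}$ has $\Omega=-1$. The sign in \eqref{eq:main} is needed, and in general it cannot be absorbed into the variables. See Section \ref{sec:eg} for both facts.

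We deduce Theorem \ref{thm:intro} from a product formula for the function $f$ itself (Theorem \ref{thm:slab}). That formula has a converse: among all choices of the coefficients of $f$, it holds only for the one given by the mirror map. We also obtain a hypergeometric expression for $W_{\bS^1}$, and we determine the sign of $\Omega(d,\ell)$ for a class of local Fano geometries that includes \eqref{eq:KP}.

The proof has three steps. First, we express the product formula as a family of congruences for $\log f$, one for each prime $p$. Second, we show that the obstruction to these congruences is a Laurent polynomial supported on the toric diagram. This polynomial is detected by constant terms, one for each chamber, and the mirror map makes all of them vanish. Finally, we factorize $f-uv$, which is the slab function of $X\times\C$, and compare its logarithms in two adjacent chambers.

The use of Frobenius congruences for instanton numbers goes back to Kontsevich, Schwarz and Vologodsky \cite{KSV}; see \cite{SV,SVW} for discs in dimension three. For odd $p$, our second step adapts the theory of formal derivatives and Hasse-Witt matrices of Katz \cite{Katz} and Beukers-Vlasenko \cite{BV}, in an elementary form. The prime $2$ is excluded in \cite{BV}. It needs a separate argument, and it is responsible for the sign. A similar sign occurs in the multiple cover formula of \cite[Section 6]{GPS}. The normalization of slab functions and their expansion as infinite products are due to Gross and Siebert \cite{GS}. What we add is the divisibility of the exponents.

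Our only geometric inputs are Theorem \ref{thm:HKLZ} and the open mirror theorem of \cite{CCLT}, and we reprove neither. The integers $\Omega(d,\ell)$ are defined by \eqref{eq:main}. We do not construct them as counts of geometric objects.

Section \ref{sec:review} recalls slab functions and sets up the rings in which we work. Section \ref{sec:slab} proves the product formula. Section \ref{sec:potential} applies it to immersed SYZ fibers and ends with examples.

\section{A review on toric Calabi-Yau manifolds and their disc potentials}\label{sec:review}

\subsection{Toric Calabi-Yau manifolds}\label{sec:toric}

Let $\bN\cong\Z^n$ with $n\geq2$, let $\unu$ be a primitive element of the dual lattice, and put $\bN_0=\ker\unu$. Let $\Delta\subset\{\unu=1\}$ be a lattice polytope of dimension $n-1$, and let $v_1,\ldots,v_m$ be all of its lattice points. The cone over a unimodular triangulation of $\Delta$ is the fan of a toric Calabi-Yau manifold $X$, with toric divisors $D_1,\ldots,D_m$. As in \cite{HKLZ}, $X$ carries a toric K\"ahler form $\omega$. We take this to mean that the fan is the normal fan of a moment polyhedron $\{l_1\ge0,\ldots,l_m\ge0\}$, where $l_j$ is an affine function with linear part $v_j$.

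The disc classes of a toric fiber form a lattice $\Z^m$, whose basis $\beta_1,\ldots,\beta_m$ consists of the basic disc classes. For $d=\sum d_j\beta_j$ we write $\partial d=\sum d_jv_j$ and $x^d=\prod x_j^{d_j}$. Put
\[
K=\Bigl\{d\in\Z^m \Bigm| \sum d_j=0\Bigr\},\qquad H=\{d\in K\mid\partial d=0\}\cong H_2(X;\Z).
\]
Thus $K$ consists of the classes of Maslov index zero, and $\partial K\subset\bN_0$. A point $\eta$ of the moment polyhedron gives an area function $\omega_\eta(d)=\sum d_jl_j(\eta)$. Its restriction to $H$ does not depend on $\eta$ and is denoted by $\omega$.

Let $P\subset H$ be the monoid generated by the classes with exactly one negative coordinate. For each $i$, which we call a \emph{chamber}, let $P_i\subset K$ be generated by $P$ and the classes $\beta_j-\beta_i$. These monoids are finitely generated by Gordan's lemma. A class in $H$ with no negative coordinate other than the $i$-th lies in $P$, and hence $P_i\cap H=P$.

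Choose $\eta$ in the relative interior of the $i$-th facet and write $\omega_i=\omega_\eta$. Then $\omega_i(\beta_j-\beta_i)>0$ for $j\ne i$. It follows that $\omega>0$ on $P\setminus\{0\}$ and that $\omega_i>0$ on $P_i\setminus\{0\}$. So we have the rings of formal series
\[
A=\Z[[P]]\subset\Z[[P_i]].
\]
Let $\fm\subset A$ be the ideal of series with no $x^0$-term. The \emph{constant term} map $\CT\colon\Z[[P_i]]\to A$ keeps the monomials with $\partial d=0$. It is $A$-linear. We use the same notation over $\Q$.

\subsection{Slab functions}

Let $a=(a_1,\ldots,a_m)$ be a tuple of series in $\Q[[P]]$ with $x^0$-term $1$. Its \emph{slab function} in the chamber $i$ is
\[
f_i=\sum_{j=1}^m a_j\,x_j/x_i\in\Q[[P_i]].
\]
We call $a$ \emph{normalized} if $\CT(\log f_i)=0$ for every $i$. With $a^d=\prod a_j^{d_j}$, the multinomial theorem gives
\begin{equation}\label{eq:kappa}
\log f_i=\log a_i+\sum_{d\in K}\kappa_i(d)\,a^dx^d,\qquad
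\kappa_i(d)=\frac{(-1)^{d_i+1}(-d_i-1)!}{\prod_{j\ne i}d_j!}.
\end{equation}
Here $\kappa_i(d)$ is zero unless $d_i$ is the only negative coordinate of $d$.

Let $1+\delta_j=\sum_\alpha n_1(\beta_j+\alpha)x^\alpha$ be the generating function of the one-point open Gromov-Witten invariants of a toric fiber \cite{CLL}.

\begin{theorem}[{\cite[Theorem 1.4]{CCLT}, \cite{Lau}}]\label{thm:CCLT}
The series $\delta_j$ lie in $\Q[[P]]$, and the tuple $a_j=1+\delta_j$ is normalized.
\end{theorem}

By \eqref{eq:kappa}, this says that $\log(1+\delta_i)=-\sum_{\alpha\in H}\kappa_i(\alpha)\check q^\alpha$ with $\check q^\alpha=a^\alpha x^\alpha$. That is the form in which the theorem is quoted in \cite[Section 2.1]{HKLZ}. The next lemma follows the construction of \cite{GS}; see also \cite{Zhou}.

\begin{lemma}\label{lem:int}
There is exactly one normalized tuple, and its entries lie in $1+\fm$.
\end{lemma}

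\begin{proof}
Let $e>0$ be a value of $\omega$ on $P$. Let $a'$ be the truncation of $a$ to areas less than $e$, let $f_i'$ be its slab function, and let $a_i^{(e)}$ be the part of $a_i$ of area $e$. Modulo monomials with $\omega_i>e$ we have $\log f_i\equiv\log f_i'+a_i^{(e)}$. So $a$ is normalized if and only if, for all $i$ and $e$, the part of $\CT(\log f_i')$ of area $e$ is $-a_i^{(e)}$. This determines $a$ recursively.

Suppose inductively that $a'$ has integer coefficients. Then $f_i'=\prod_{d\ne0}(1-x^d)^{m(d)}$ with $m(d)\in\Z$, and
\[
\CT(\log f_i')=\sum_{\alpha\in P\setminus\{0\}}m(\alpha)\log(1-x^\alpha).
\]
This series vanishes in areas less than $e$, so $m(\alpha)=0$ whenever $\omega(\alpha)<e$. Hence $a_i^{(e)}=\sum_{\omega(\alpha)=e}m(\alpha)x^\alpha$ has integer coefficients.
\end{proof}

\subsection{Immersed SYZ fibers}\label{sec:immersed}

Take $a_j=1+\delta_j$. After relabeling, $L_0$ meets the stratum $D_1\cap D_2$ and the chosen chamber is $i=1$. The position of $L_0$ is a point $\eta$ in the relative interior of the face $l_1=l_2=0$, and we write $\omega_0=\omega_\eta$. A \emph{framing} is a basis of $\bN_0$ whose first vector is $v_2-v_1$. It defines the coordinates $z_1,\ldots,z_{n-1}$. The substitution
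\begin{equation}\label{eq:subst}
x^d\mapsto\bT^{\omega_0(d)}z^{\partial d}
\end{equation}
turns $f_1$ into the function $f$ of Theorem \ref{thm:HKLZ}, and it turns $x_2/x_1$ into $z_1$.

Let $\xi\colon\bN_0\to\Z$ be the first coordinate in the framing, and let $K^\xi=\{d\in K\mid\xi(\partial d)=0\}$. We write $z_1=x_2/x_1$ and $\xi_j=\xi(v_j-v_1)$. For $j\ge3$ we have $x_j/x_1=y_jz_1^{\xi_j}$, where $y_j$ is a monomial with exponent in $K^\xi$. Thus
\[
f=f_1=a_1+a_2z_1+\sum_{j\ge3}a_jy_jz_1^{\xi_j}.
\]
Let $P^\xi\subset K^\xi$ be generated by $P$ and the exponents of the $y_j$. The area $\omega_0$ is positive on $P^\xi\setminus\{0\}$. Put $t=uv$, let $B=\Z[[P^\xi]][[t]]$, and let $B_+$ be the ideal of series with no $x^0t^0$-term. The equation $f|_{z_1=-g}=t$ reads
\[
g=a_2^{-1}\Bigl(a_1-t+\sum_{j\ge3}a_jy_j(-g)^{\xi_j}\Bigr).
\]
By successive approximation it has a unique solution $g\in1+B_+$.

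When $z_2,\ldots,z_{n-1}$ are units of the Novikov ring and $uv$ has positive valuation, the series $\log g$ converges under \eqref{eq:subst}. Theorem \ref{thm:HKLZ} states that $W_{\bS^1}$ is $\lambda$ times the result, with the spin structures used in \cite{HKLZ}. From now on we keep the monomials $x^d$ formal and write $W_{\bS^1}=\lambda\log g$.

\section{A product formula for slab functions}\label{sec:slab}

For $d\in K$, let $w(d)\ge0$ be the greatest common divisor of the coordinates of $\partial d$ in a basis of $\bN_0$. In particular $w(d)=0$ exactly when $d\in H$.

\begin{theorem}\label{thm:slab}
For $a_1,\ldots,a_m\in1+\fm$, the following are equivalent.
\begin{enumerate}
\item[(i)] The tuple $a$ is normalized, that is, $a_j=1+\delta_j$ for all $j$.
\item[(ii)] For every chamber $i$ there are integers $\Omega_i(d)$ such that
\begin{equation}\label{eq:product}
f_i=\prod_{d\in P_i\setminus P}\bigl(1-(-1)^{w(d)}x^d\bigr)^{w(d)\,\Omega_i(d)}.
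\end{equation}
\item[(iii)] A formula \eqref{eq:product} with integers $\Omega_i(d)$ holds in one chamber $i$.
\end{enumerate}
\end{theorem}

We prove the theorem at the end of this section, after some preparation. Until then $a$ is any tuple in $1+\fm$.

\subsection{Reduction to congruences}

Fix a prime $p$. All congruences are taken in $\Z_{(p)}[[P_i]]$. Let $\varphi$ be the ring endomorphism $x^d\mapsto x^{pd}$. It preserves $A$, it commutes with $\CT$, and $\varphi(U)\equiv U^p\pmod p$. Let $\pi_s$ be the projection onto the monomials with $p^s\mid w(d)$. For $s\geq 1$ we have
\[
\pi_s\varphi=\varphi\pi_{s-1},\qquad \pi_s\bigl(\varphi^s(U)V\bigr)=\varphi^s(U)\,\pi_s(V).
\]
We say that $U\in\Z_{(p)}[[P_i]]$ is \emph{$s$-exact} if $\pi_rU\equiv0\pmod{p^r}$ for all $r\le s$. It is \emph{exact} if it is $s$-exact for every $s$. Exactness means that the coefficient of $x^d$ lies in $w(d)\Z_{(p)}$ for all $d$.

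For a homomorphism $\zeta\colon\bN_0\to\Z$ we have the derivation $\theta(x^d)=\zeta(\partial d)x^d$, which satisfies $\theta\varphi=p\,\varphi\theta$. For each $d$, one of these derivations multiplies $x^d$ by $w(d)$.

Put $\psi_i=\log f_i$ and
\[
h_i=\psi_i-\frac1p\varphi(\psi_i)=\frac1p\log\frac{f_i^p}{\varphi(f_i)}.
\]
Since $f_i^p/\varphi(f_i)\equiv1\pmod p$, the series $h_i$ has coefficients in $\Z_{(p)}$. When $p=2$, we call $U-\pi_1U$ the \emph{odd part} of $U$. Let $o_i$ be the odd part of $\psi_i$, which is also the odd part of $h_i$. Define
\[
\tilde h_i=\begin{cases}h_i&\text{if $p$ is odd},\\ h_i+\varphi(o_i)&\text{if }p=2.\end{cases}
\]

\begin{lemma}\label{lem:mobius}
Formula \eqref{eq:product} holds with integers $\Omega_i(d)$ if and only if $\tilde h_i$ is exact for every prime $p$.
\end{lemma}

\begin{proof}
There are unique rational numbers $m(d)$, for $d\in P_i\setminus\{0\}$, such that
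\[
f_i=\prod_d\bigl(1-(-1)^{w(d)}x^d\bigr)^{m(d)}.
\]
We must decide when $m(d)\in w(d)\Z$ for all $d$. Write
\[
\psi_i=\sum(-1)^{w(d)}c(d)x^d,\qquad \tilde h_i=\sum(-1)^{w(d)}c'(d)x^d,
\]
and extend all these coefficients by zero to $K\otimes\Q$. Since $w(rd)=rw(d)$, we have $c(d)=-\sum_{r\ge1}m(d/r)/r$. The definition of $\tilde h_i$ gives, for odd and even $p$ alike,
\[
c'(d)=c(d)-\frac1p\,c(d/p)=-\sum_{p\nmid r}\frac{m(d/r)}{r}.
\]
By M\"obius inversion, $m(d)=-\sum_{p\nmid r}\mu(r)c'(d/r)/r$. If $p\nmid r$ and $d/r\in K$, then $w(d/r)\Z_{(p)}=w(d)\Z_{(p)}$. So $\tilde h_i$ is exact if and only if $m(d)\in w(d)\Z_{(p)}$ for all $d$.
\end{proof}

\subsection{A polynomial common to all chambers}

For $s\ge1$ put
\begin{equation}\label{eq:G}
E_{i,s}=\varphi(f_i)^{p^{s-1}},\qquad
G_{i,s}=\frac{f_i^{p^s}-E_{i,s}}{p^s}=E_{i,s}\cdot\frac{\exp(p^sh_i)-1}{p^s}.
\end{equation}
The series $\psi_i$ for different $i$ live in different completions. The next lemma is what links them. It uses the fact that every lattice point of $\Delta$ is one of the $v_l$.

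\begin{lemma}\label{lem:poly}
For each $s\geq1$ there are $b_1,\ldots,b_m\in A$, independent of $i$, such that
\begin{equation}\label{eq:b}
\pi_sG_{i,s}=\sum_{l=1}^m b_l\,(x_l/x_i)^{p^s}\qquad\text{for all }i.
\end{equation}
Moreover, all $b_l$ are divisible by $p^s$ if either of the following holds:
\begin{enumerate}
\item[(a)] $\CT\bigl(\pi_s(G_{i,s})/\varphi^s(f_i)\bigr)\equiv0\pmod{p^s}$ for every $i$;
\item[(b)] $\pi_sG_{i,s}\equiv0\pmod{p^s}$ for one $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\sum a_jX_j$ in the polynomial ring $A[X_1,\ldots,X_m]$, and extend $\varphi$ by $\varphi(X_j)=X_j^p$. From $F^p\equiv\varphi(F)\pmod p$ we get
\[
\frac{F^{p^s}-\varphi(F)^{p^{s-1}}}{p^s}=\sum_{e}B_eX^e,\qquad B_e\in A,
\]
where $e\in\N^m$ and $\sum e_j=p^s$. Substituting $X_j=x_j/x_i$ gives $G_{i,s}$.

The monomials coming from $B_eX^e$ have boundary $\partial e-p^sv_i$. They survive $\pi_s$ exactly when $\partial e/p^s\in\bN$. In that case $\partial e/p^s$ is a lattice point $v_l$ of $\Delta$. The class $e-p^s\beta_l$ then lies in $H$ and has no negative coordinate other than the $l$-th, so it lies in $P$. Hence \eqref{eq:b} holds with
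\[
b_l=\sum_{\partial e=p^sv_l}B_e\,x^{e-p^s\beta_l}.
\]

For (a), put $M_{il}=\CT\bigl((x_l/x_i)f_i^{-1}\bigr)\in A$. The matrix $M$ is the identity modulo $\fm$, so $\varphi^s(M)$ is invertible over $A$. By \eqref{eq:b}, hypothesis (a) says that $\sum_l\varphi^s(M_{il})b_l\equiv0\pmod{p^s}$ for all $i$. Hence $p^s$ divides every $b_l$. For (b), note that the $m$ summands in \eqref{eq:b} have distinct boundary classes.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{prop:key}
Let $s\ge1$ and $(p,s)\ne(2,1)$. If $\tilde h_i$ is $(s-1)$-exact, then
\begin{equation}\label{eq:key}
\varphi^s(f_i)\,\pi_s\tilde h_i\equiv\pi_sG_{i,s}\pmod{p^s}.
\end{equation}
\end{prop}

\begin{proof}
In this proof we write $f,\psi,h,\tilde h,o,E,G$ for $f_i,\psi_i,h_i,\tilde h_i,o_i,E_{i,s},G_{i,s}$. We first show that
\begin{equation}\label{eq:step1}
\pi_s(E\tilde h)\equiv\varphi^s(f)\,\pi_s\tilde h\pmod{p^s}.
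\end{equation}
Each derivation $\theta$ satisfies $\theta E=p^s\varphi(f)^{p^{s-1}-1}\varphi(\theta f)$. So $w(d)$ times the coefficient of $x^d$ in $E$ is divisible by $p^s$.

Consider a term $x^d$ of $E$ and a term $x^{d'}$ of $\tilde h$ with $p^s\mid w(d+d')$. If $p^s$ does not divide both $w(d)$ and $w(d')$, then these two numbers have the same $p$-adic valuation $r<s$. The two coefficients are then divisible by $p^{s-r}$ and by $p^r$. Therefore $\pi_s(E\tilde h)\equiv\pi_s(E)\pi_s(\tilde h)\pmod{p^s}$. Now $\pi_s\tilde h\equiv0\pmod{p^{s-1}}$ and $E\equiv\varphi^s(f)\pmod p$, which gives \eqref{eq:step1}.

It remains to prove that $\pi_sG\equiv\pi_s(E\tilde h)\pmod{p^s}$. By \eqref{eq:G},
\begin{equation}\label{eq:exp}
G=E\sum_{k\ge1}\frac{p^{s(k-1)}}{k!}h^k.
\end{equation}
If $p$ is odd and $k\ge2$, then $\operatorname{ord}_p(k!)\le k-2$, so the $k$-th coefficient is divisible by $p^s$. Thus $G\equiv Eh=E\tilde h\pmod{p^s}$, and we are done.

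Now let $p=2$ and $s\ge2$. For $k\ge3$, the $k$-th coefficient in \eqref{eq:exp} has valuation at least $(s-1)(k-1)\ge s$. Hence
\begin{equation}\label{eq:two}
G\equiv E\tilde h-E\varphi(o)+2^{s-1}Eh^2\pmod{2^s}.
\end{equation}
We claim that the last two terms cancel after applying $\pi_s$.

Since $\tilde h$ is $1$-exact, it is congruent modulo $2$ to its odd part $o$. So $h\equiv o+\varphi(o)$ and $h^2\equiv\varphi(o)+\varphi^2(o)$ modulo $2$. Also $\pi_s\varphi(o)=0$, because $s\ge2$. It follows that
\begin{equation}\label{eq:first}
\pi_s(2^{s-1}Eh^2)\equiv2^{s-1}\varphi^s(f)\,\pi_s\varphi^2(o)\pmod{2^s}.
\end{equation}

For the other term, we have $\pi_s(E\varphi(o))=\varphi\pi_{s-1}(f^{2^{s-1}}o)$. Only the odd part of $f^{2^{s-1}}$ contributes to this, since $s-1\ge1$. For each derivation $\theta$, the series $\theta\psi=\theta f/f$ has integer coefficients, and
\[
\theta\bigl(f^{2^{s-1}}\bigr)=2^{s-1}f^{2^{s-1}}\theta\psi\equiv2^{s-1}\varphi^{s-1}(f)\,\theta\psi\pmod{2^s}.
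\]
The odd part of the right hand side is
\[
2^{s-1}\varphi^{s-1}(f)\,\theta o\equiv\theta\bigl(2^{s-1}\varphi^{s-1}(f)\,o\bigr)\pmod{2^s}.
\]
Each monomial with $w(d)$ odd is multiplied by an odd number under some $\theta$. So the odd part of $f^{2^{s-1}}$ is congruent to $2^{s-1}\varphi^{s-1}(f)\,o$ modulo $2^s$. Using $o^2\equiv\varphi(o)\pmod2$, we obtain
\[
\pi_s(E\varphi(o))\equiv2^{s-1}\varphi\pi_{s-1}\bigl(\varphi^{s-1}(f)\,\varphi(o)\bigr)=2^{s-1}\varphi^s(f)\,\pi_s\varphi^2(o)\pmod{2^s}.
\]
This agrees with \eqref{eq:first}, so \eqref{eq:two} gives $\pi_sG\equiv\pi_s(E\tilde h)\pmod{2^s}$.
\end{proof}

In the excluded case, \eqref{eq:key} is replaced by the following congruence.

\begin{lemma}\label{lem:21}
Let $p=2$ and $U_i=\pi_1(G_{i,1})/\varphi(f_i)$. Then $\pi_1\tilde h_i\equiv U_i+\varphi(U_i)\pmod2$.
\end{lemma}

\begin{proof}
Put $V=G_{i,1}/\varphi(f_i)$, so that $\pi_1V=U_i$ and $h_i=\frac12\log(1+2V)$. The number $2^{k-1}/k$ is even for $k\ge3$. Hence $h_i\equiv V+V^2\equiv V+\varphi(V)\pmod2$. Taking odd parts gives $o_i\equiv V-U_i$. Therefore
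\[
\pi_1\tilde h_i\equiv U_i+\varphi(V)+\varphi(V-U_i)\equiv U_i+\varphi(U_i)\pmod 2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
The two forms of (i) agree by Theorem \ref{thm:CCLT} and Lemma \ref{lem:int}.

Assume (i), and fix a prime $p$. Then $\CT(\tilde h_i)=0$ for all $i$. We show by induction on $s$ that all the $\tilde h_i$ are $s$-exact. For $s=0$ there is nothing to prove.

Let $s\geq1$, and suppose first that $(p,s)\ne(2,1)$. Divide \eqref{eq:key} by $\varphi^s(f_i)$ and take constant terms. This verifies hypothesis (a) of Lemma \ref{lem:poly}. So $\pi_sG_{i,s}\equiv0\pmod{p^s}$ for all $i$, and \eqref{eq:key} gives $\pi_s\tilde h_i\equiv0\pmod{p^s}$.

If $(p,s)=(2,1)$, then Lemma \ref{lem:21} gives $\CT(U_i)\equiv\varphi(\CT(U_i))\pmod2$. The series $\CT(U_i)$ lies in $\fm$, and $\varphi$ doubles areas. So it has no odd coefficient, as one sees from an odd coefficient of least area. Hypothesis (a) holds again. Hence $U_i\equiv0$ and $\pi_1\tilde h_i\equiv0$ modulo $2$. This completes the induction, and (ii) follows from Lemma \ref{lem:mobius}.

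Clearly (ii) implies (iii). Assume (iii) for the chamber $i$, and take $p=3$. By Lemma \ref{lem:mobius}, $h_i$ is exact. By Proposition \ref{prop:key}, $\pi_sG_{i,s}\equiv0\pmod{p^s}$ for all $s$. By Lemma \ref{lem:poly}(b), the same congruences hold in every chamber $j$. Induction on $s$ with Proposition \ref{prop:key} now shows that every $h_j$ is exact. In particular $\CT(h_j)=0$, that is, $\CT(\psi_j)=\varphi(\CT(\psi_j))/p$. Comparing the terms of least area gives $\CT(\psi_j)=0$, which is (i).
\end{proof}

\begin{remark}
The coefficient of $x^d$ in $\log f_i$, divided by $w(d)$, is expected to be a punctured Gromov-Witten invariant. See van Garrel and Siebert \cite{vGS} for $K_{\bP^2}$. Granting that identification, Theorem \ref{thm:slab} is a multiple cover formula for those invariants.
\end{remark}

\section{Equivariant disc potentials of immersed SYZ fibers}\label{sec:potential}

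We return to the setting of Section \ref{sec:immersed}, so that $a_j=1+\delta_j$ and $t=uv$.

\subsection{Corners and the product $X\times\C$}

The manifold $\hat X=X\times\C$ satisfies the assumptions of Section \ref{sec:toric}. We mark its data with a hat. Its polytope $\hat\Delta$ is the pyramid in $\bN\oplus\Z$ with base $\Delta\times\{0\}$ and apex $v_{m+1}=(v_1,1)$. The apex is the only new lattice point. Every class in $\hat K$ can be written uniquely as
\[
\gamma=(d,\ell):=d+\ell(\beta_{m+1}-\beta_1),\qquad d\in K,\ \ell\in\Z.
\]
Its boundary is $(\partial d,\ell)$. Hence $\hat H=H$, $\hat P=P$ and $w(\gamma)=\gcd(w(d),\ell)$. For $d\in K^\xi$, this is the number $w(d,\ell)$ of the introduction.

Put $a_{m+1}=1$. Then the tuple $(a_1,\ldots,a_{m+1})$ is normalized. Indeed, for $i\le m$ the monomials of $\log\hat f_i$ that involve $x_{m+1}$ have $\ell>0$. All monomials of $\log\hat f_{m+1}$ have $\ell<0$.

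We now set $x_{m+1}/x_1=-t$. Then
\begin{equation}\label{eq:hat}
x^\gamma=(-uv)^\ell x^d,\qquad \hat f_1=f-t,\qquad\hat f_2=(f-t)/z_1.
\end{equation}
For a series $U$, let $[U]_\xi$ be the sum of its terms with $d\in K^\xi$. This is its part of degree zero in $z_1$. The following is a formal version of Jensen's formula.

\begin{prop}\label{prop:jensen}
We have $\log g=[\log\hat f_1]_\xi-[\log\hat f_2]_\xi$.
\end{prop}

\begin{proof}
Since $t=f|_{z_1=-g}$, we have $f-t=(z_1+g)V$ with
\[
V=a_2+\sum_{j\ge3}a_jy_j\,\frac{z_1^{\xi_j}-(-g)^{\xi_j}}{z_1+g}.
\]
Here $V-1$ is a Laurent polynomial in $z_1$ with coefficients in $B_+$. Define an area on $\hat K$ by using $\omega_0$ on $K^\xi$, giving $t$ area $1$ and giving $z_1$ area $\varepsilon$. The nontrivial monomials of $B$ have areas bounded away from zero. So for small $|\varepsilon|$, every monomial of $V-1$ has positive area. We work in the ring of series that have finitely many terms below any given area.

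For small $\varepsilon>0$, the generators of $\hat P_1$ have positive area, so this ring contains $\Q[[\hat P_1]]$. In it we have
\[
\log\hat f_1=\log g+\log(1+z_1/g)+\log V.
\]
For small $\varepsilon<0$, the ring contains $\Q[[\hat P_2]]$, and
\[
\log\hat f_2=\log(1+g/z_1)+\log V.
\]
The series $\log V=-\sum_{r\geq1}(1-V)^r/r$ is the same in both cases. Since $g$ does not involve $z_1$, the series $\log(1+z_1/g)$ and $\log(1+g/z_1)$ have no term of degree zero in $z_1$. Subtracting gives the result.
\end{proof}

Combining this with \eqref{eq:kappa} for $\hat X$ makes the potential explicit. For $n=3$ and $uv=0$, formulas of this type are known; see \cite{FL}.

\begin{corollary}\label{cor:closed}
With $x^\gamma$ as in \eqref{eq:hat},
\[
W_{\bS^1}=\lambda\Bigl(\log\frac{1+\delta_1}{1+\delta_2}+\sum_{\gamma\in K^\xi\oplus\Z}\bigl(\hat\kappa_1(\gamma)-\hat\kappa_2(\gamma)\bigr)\,x^\gamma\prod_{j=1}^m(1+\delta_j)^{\gamma_j}\Bigr).
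\]
\end{corollary}

\subsection{The multiple cover formula}

\begin{theorem}\label{thm:main}
There are unique integers $\Omega(d,\ell)$, indexed by the pairs $(d,\ell)\in P^\xi\times\N$ with $w=w(d,\ell)\ne0$, such that
\begin{equation}\label{eq:gprod}
g=\prod_{(d,\ell)}\bigl(1-(-1)^{w+\ell}(uv)^\ell x^d\bigr)^{w\,\Omega(d,\ell)}.
\end{equation}
They are given by $\Omega=\hat\Omega_1-\hat\Omega_2$. Consequently \eqref{eq:main} and \eqref{eq:cover} hold.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:slab} to $\hat X$ in the chambers $1$ and $2$, and extend $\hat\Omega_1$ and $\hat\Omega_2$ by zero. A class $\gamma$ lies in $K^\xi\oplus\Z$ if and only if its positive multiples do. So Proposition \ref{prop:jensen} gives
\[
\log g=\sum_{\gamma\in K^\xi\oplus\Z,\ w(\gamma)\neq0}w(\gamma)\bigl(\hat\Omega_1(\gamma)-\hat\Omega_2(\gamma)\bigr)\log\bigl(1-(-1)^{w(\gamma)}x^\gamma\bigr).
\]
Substitute \eqref{eq:hat} and expand the logarithms. Since $w(\gamma/r)=w(\gamma)/r$, we get \eqref{eq:cover}. By M\"obius inversion, \eqref{eq:cover} determines $\Omega(\gamma)$ from the numbers $C(\gamma/r)$. This proves uniqueness. It also shows that $\Omega$ is supported in $P^\xi\times\N$, because $\log g$ is. Hence \eqref{eq:gprod} holds, and \eqref{eq:main} follows from Theorem \ref{thm:HKLZ}.
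\end{proof}

\begin{corollary}\label{cor:obs}
Each number $w(d,\ell)\,C(d,\ell)$ is an integer, and hence so is $\ell\,C(d,\ell)$. If $(d,\ell)$ is primitive, then $C(d,\ell)$ is an integer divisible by $w(d,\ell)$.
\end{corollary}

\begin{proof}
Every $r$ in \eqref{eq:cover} divides $w$, and $w$ divides $\ell$. For a primitive class only $r=1$ occurs.
\end{proof}

The first assertion is the pattern observed in \cite[Section 3.3.1]{HKLZ}. It already follows from the integrality of the coefficients of $g$. The divisibility by $w$ is the substance of Theorem \ref{thm:main}.

For $n=3$, let $k$ be the exponent of $z_2$ in $x^d$. Integrating \eqref{eq:main} at $uv=0$ puts the superpotential of the mirror curve in the form predicted by \cite{OV,AKV}:
\[
\int\log g(0,z_2)\,\frac{dz_2}{z_2}=-\sum_d\operatorname{sgn}(k)\,\Omega(d,0)\operatorname{Li}_2\bigl((-1)^kx^d\bigr).
\]

\subsection{Signs for local Fano manifolds}

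\begin{theorem}\label{thm:sign}
Let $X=K_S$ for a toric Fano manifold $S$, and let $D_1$ be the zero section. Suppose that the framing satisfies $\xi_j\le0$ for all $j\ge3$. Then
\[
(-1)^{w(d,\ell)+d_1+\ell}\,\Omega(d,\ell)\ge0 .
\]
\end{theorem}

\begin{proof}
The points $v_2,\ldots,v_{m+1}$ are vertices of $\hat\Delta$. So no class in $H$ has its only negative coordinate at an index $j\ge2$. By \eqref{eq:kappa}, $a_j=1$ for $j\ge2$. Moreover $\hat P_1$ is freely generated by the classes $\beta_j-\beta_1$. Every monomial of $\hat f_2-1$ has negative degree in $z_1$, by the assumption on the framing. Hence $\Omega=\hat\Omega_1$ on $K^\xi\oplus\Z$.

Put $Y_j=-x_j/x_1$ for $j\geq 2$, so that $Y^\gamma=(-1)^{\gamma_1}x^\gamma$ and $\hat f_1=a_1-\sum_jY_j$. We use a Wiener-Hopf factorization. Choose an injective homomorphism $\rho\colon\hat\bN_0\to\R$, and let $[U]_\pm$ be the part of $U$ on which $\pm\rho(\partial\gamma)>0$. Define $Z_\pm$ by $1-Z_\pm=\exp([\log\hat f_1]_\pm)$, so that $Z_\pm=[Z_\pm]_\pm$. Since $\CT(\log\hat f_1)=0$, we have $\hat f_1=(1-Z_+)(1-Z_-)$. Taking the two parts of this equation gives
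\[
Z_\pm=\Bigl[\sum_jY_j+Z_+Z_-\Bigr]_\pm .
\]
By induction on the degree, $Z_+$ and $Z_-$ are power series in the $Y_j$ with nonnegative integer coefficients.

Regard $Z_\pm$ as the generating function of a weighted alphabet. Every word factors uniquely as a nonincreasing product of Lyndon words \cite[Chapter 5]{Lothaire}. So $1-Z_\pm$ is a product of factors $1-Y^\gamma$, one for each Lyndon word. Therefore
\[
\hat f_1=\prod_\gamma(1-Y^\gamma)^{M(\gamma)},\qquad M(\gamma)\ge0.
\]
The factors in \eqref{eq:product} are $1-\epsilon(\gamma)Y^\gamma$, where $\epsilon(\gamma)=(-1)^{w(\gamma)+\gamma_1}$. Whenever $\epsilon(\gamma)=-1$, replace $1-Y^\gamma$ by $(1+Y^\gamma)^{-1}(1-Y^{2\gamma})$. Since $\epsilon(2\gamma)=1$, the product now has the form \eqref{eq:product}. Its exponent at $\gamma$ is zero or has the sign $\epsilon(\gamma)$. The exponents are unique and $\gamma_1=d_1-\ell$, so the theorem follows.
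\end{proof}

\subsection{Examples}\label{sec:eg}

In the tables below, a dot marks a class with $w=0$.

\subsubsection{$X=\C^4$}
With the standard framing, $g=1+z_2+z_3-uv$. The monomials $z_2$, $z_3$ and $z_2z_3$ have $\Omega=1$, $1$ and $-1$. Each has the sign $(-1)^w=-1$ in \eqref{eq:gprod}. Reversing this sign for one of the three would change $\Omega$ for its square by $\pm1/2$, because $1+y=(1-y)^{-1}(1-y^2)$. So all three signs are forced. No substitution $z_j\mapsto\pm z_j$ produces them simultaneously.

\subsubsection{Inner branes in $K_{\bP^2}$}
Take \eqref{eq:KP} with $n=3$ and $z=z_2$, where $\delta=-2q+5q^2-32q^3+\cdots$. At $uv=0$,
\[
\log g=\log(1+z)-q\Bigl(\frac2{1+z}+\frac1{z(1+z)^2}\Bigr)+O(q^2).
\]
For $j\ge1$ the coefficient of $qz^j$ is $(-1)^jj$. This class has $w=j$ and $\Omega=-1$. So the factor $w$ in Theorem \ref{thm:main} cannot be replaced by a proper multiple, for any value of $w$.

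Applying \eqref{eq:cover} to the coefficients in \cite[Section 3.3.1]{HKLZ} gives the following values of $\Omega$ for $q^kz^j(uv)^\ell$. Their signs are as in Theorem \ref{thm:sign}.

\begin{center}\small
\begin{tabular}{|c|r|r|r|r|}
\hline
\multicolumn{5}{|c|}{$\ell=0$}\\ \hline
$j\backslash k$&$0$&$1$&$2$&$3$\\ \hline
$-2$&$0$&$0$&$1$&$-4$\\
$-1$&$0$&$-1$&$2$&$-12$\\
$0$&$\cdot$&$\cdot$&$\cdot$&$\cdot$\\
$1$&$1$&$-1$&$5$&$-40$\\
$2$&$0$&$-1$&$7$&$-61$\\
$3$&$0$&$-1$&$9$&$-93$\\
$4$&$0$&$-1$&$12$&$-140$\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c|r|r|r|r|}
\hline
\multicolumn{5}{|c|}{$\ell=2$}\\ \hline
$j\backslash k$&$0$&$1$&$2$&$3$\\ \hline
$-2$&$0$&$0$&$7$&$-190$\\
$-1$&$0$&$-3$&$66$&$-1320$\\
$0$&$0$&$-5$&$99$&$-1881$\\
$1$&$1$&$-24$&$489$&$-9544$\\
$2$&$1$&$-24$&$538$&$-11064$\\
$3$&$2$&$-85$&$2170$&$-47600$\\
$4$&$1$&$-69$&$2024$&$-48025$\\ \hline
\end{tabular}
\end{center}

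\subsubsection{$X=K_{\bP^3}$}
Take \eqref{eq:KP} with $n=4$, where $\delta=6q+189q^2+\cdots$. Corollary \ref{cor:closed} and \eqref{eq:cover} give the following values of $\Omega$ for $q^kz_2^iz_3^j$ with $\ell=0$.

\begin{center}\small
\begin{tabular}{|c|r|r|r|r|}
\hline
\multicolumn{5}{|c|}{$k=1$}\\ \hline
$i\backslash j$&$-1$&$0$&$1$&$2$\\ \hline
$-1$&$-1$&$2$&$-3$&$4$\\
$0$&$2$&$\cdot$&$6$&$7$\\
$1$&$-3$&$6$&$-18$&$42$\\
$2$&$4$&$7$&$42$&$52$\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c|r|r|r|r|r|}
\hline
\multicolumn{6}{|c|}{$k=2$}\\ \hline
$i\backslash j$&$-2$&$-1$&$0$&$1$&$2$\\ \hline
$-2$&$1$&$6$&$7$&$30$&$27$\\
$-1$&$6$&$-18$&$54$&$-138$&$300$\\
$0$&$7$&$54$&$\cdot$&$327$&$516$\\
$1$&$30$&$-138$&$327$&$-1170$&$3429$\\
$2$&$27$&$300$&$516$&$3429$&$5010$\\ \hline
\end{tabular}
\end{center}

The underlying coefficients differ from those tabulated in \cite[Section 3.3.3]{HKLZ}. For $i,j\ge0$, the coefficient of $qz_2^iz_3^j$ in $\log g$ is
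\[
(-1)^{i+j+1}\left(\frac{(i+j+3)!}{(i+1)!\,(j+1)!}-6\binom{i+j}{i}\right).
\]
At order $q$, the table there lists only the first term in the bracket. The second term comes from $\delta$. It cancels the first at $i=j=0$, as the normalization requires.

\end{document}
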